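\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\newtheorem{remark}[thm]{Remark}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\om}{\omega}
\newcommand{\res}{\mathbin{\restriction}}
\newcommand{\cat}{{}^\frown}
\newcommand{\calU}{\mathcal{U}}

\title[Bernstein sets and products of Lindel\"of spaces]
{Bernstein sets and products of Lindel\"of spaces with points $G_\delta$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Usuba's theorem that, under CH, an $\om_1$-Kurepa
tree or $\square(\om_2)$ yields two regular $T_1$ Lindel\"of spaces with points
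$G_\delta$ whose product has extent above $2^\om$. Both spaces are subspaces
of a Cantor cube defined by one formula, and their construction does not use CH.
\end{abstract}
\maketitle

\section{Introduction}

Unlike compactness, the Lindel\"of property can be lost in a product of two
spaces. One measure of the loss is the \emph{extent} $e(X)$, the supremum of
the cardinalities of the closed discrete subsets of $X$. A Lindel\"of space has
countable extent, whereas the Sorgenfrey plane has extent $2^\om$. Going beyond
this value is an old problem.

\begin{question}
Can a product of two Lindel\"of spaces have extent greater than $2^\om$?
\end{question}

We know of no example in ZFC. Consistent examples, with regular factors whose
points are $G_\delta$, were found by Shelah \cite{Shelah} and Gorelic
\cite{Gorelic}; see \cite{UsubaNotes} for further constructions.
Usuba \cite{Usuba} obtained such examples from familiar combinatorial
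hypotheses. The purpose of this note is to give a simpler proof of his theorem.

\begin{thm}[Usuba \cite{Usuba}]\label{main}
Assume CH, and assume that there is an $\om_1$-Kurepa tree or that
$\square(\om_2)$ holds. Then $e(X_0\times X_1)>2^\om$ for some regular $T_1$
Lindel\"of spaces $X_0$ and $X_1$ with points $G_\delta$.
\end{thm}

Here an \emph{$\om_1$-Kurepa tree} has height $\om_1$, countable levels, and at
least $\om_2$ cofinal branches. The principle $\square(\om_2)$ provides clubs
$c_\alpha\subseteq\alpha$, for limit $\alpha<\om_2$, which cohere
($c_\alpha\cap\beta=c_\beta$ at each limit point $\beta$ of $c_\alpha$), while
no club of $\om_2$ coheres with them in this sense. As in \cite{Usuba}, it is
used only through a tree of Todor\v cevi\'c.

The proof in \cite{Usuba} has three stages. A Lindel\"of space is built from a
tree. Its topology is then refined in two ways, by a CH diagonalization over
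embeddings of $2^{<\om}$, and the Lindel\"of property is proved again. Finally,
the points of character $\om_1$ are replaced by Sorgenfrey lines, by means of a
preservation theorem from \cite{UsubaLarge}.

Our construction has one stage. We attach to each branch, and to each node of
cofinality $\om_1$, a copy of a Bernstein set and one coordinate with values in
$2^\om$. On that copy the coordinate is the identity, and elsewhere its values
lie in a disjoint set. Regularity, points $G_\delta$ and the large extent are
then immediate. The diagonalization is replaced by a fixed rule: branches of
countable cofinality are approached from the left in $X_0$ and from the right
in $X_1$. A single Lindel\"of argument remains, and no preservation theorem is
needed.

Several ideas are borrowed. Replacing a point by a set of reals, and labelling
the layers around it by reals, comes from Dow \cite{Dow} and Usuba
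\cite{UsubaLarge}; it is a form of Fedorchuk's method of resolutions. The choice
of branches and nodes, and the plan of refuting a bad cover by building a binary
tree of bad nodes, follow \cite{Usuba}. Disjoint concentrated sets and Bernstein
sets are classical tools for producing non-Lindel\"of products
\cite{Michael,Prz}, and the left--right rule is modelled on the Sorgenfrey line.

\section{Replacing branches by Bernstein sets}

By a \emph{tree} we mean a set $T\subseteq 2^{<\om_2}$ closed under initial
segments. For $x,y\in2^{<\om_2}$, let $\Delta(x,y)$ be the length of their
longest common initial segment; thus $\Delta(x,y)=\dom(x)$ if and only if
$x\subseteq y$. A \emph{Cantor scheme} in $T$ is a family
$\seq{t_s\mid s\in2^{<\om}}$ of elements of $T$ such that $t_{s\cat0}$ and
$t_{s\cat1}$ are always incomparable extensions of $t_s$.

Let $I=I(T)$ be the set of all $x\in2^{<\om_2}$ of nonzero limit length such
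that every proper initial segment of $x$ is in $T$, and
\[
x\notin T\quad\text{or}\quad\cf(\dom(x))=\om_1 .
\]

\begin{prop}\label{prop}
Let $T$ be a tree such that:
\begin{enumerate}
\item No $h\in2^{\om_2}$ has all its proper initial segments in $T$.
\item For every Cantor scheme $\seq{t_s\mid s\in 2^{<\om}}$ in $T$, there is
$f\in2^\om$ with $\bigcup_{n<\om}t_{f\res n}\notin T$.
\end{enumerate}
Then there are zero-dimensional $T_1$ Lindel\"of spaces $X_0$, $X_1$ with
points $G_\delta$ such that $e(X_0\times X_1)\ge|I|$.
\end{prop}

Let us first deduce Theorem \ref{main}. Under CH, it suffices to find such a
tree with $|I|\ge\om_2$.

A Kurepa tree may be taken, as usual, to be a tree $T\subseteq2^{<\om_1}$. Then
(1) is trivial, and the cofinal branches belong to $I$. The $2^\om$ unions
arising from a Cantor scheme are distinct, and their lengths are bounded by one
countable ordinal. Only countably many of them can be in $T$, so (2) holds.

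For the other case we use the following theorem of Todor\v cevi\'c
(\cite[(1.11)]{T}; see also \cite[Corollary 3.10]{Konig}):
\emph{$\square(\om_2)$ implies the existence of an $\om_2$-Aronszajn tree
$T\subseteq2^{<\om_2}$ containing no isomorphic copy of $2^{\le\om}$.}
This tree satisfies (1). It satisfies (2) because a Cantor scheme together with
its unions is a copy of $2^{\le\om}$. Each of its $\om_2$ levels of cofinality
$\om_1$ is a nonempty subset of $I$.

\medskip

We turn to the proof of Proposition \ref{prop}. Partition the Cantor space
$2^\om$ into three \emph{Bernstein sets} $F_0,F_1,F_2$, that is, sets meeting
every uncountable closed set. (Enumerate the uncountable closed sets in order
type $2^\om$, and pick three new points from each.) Each $F_j$ has uncountable
intersection with every nonempty open set. So for $j<2$ we can choose
$b_j\in F_j$ with $b_j(0)=j$, and distinct points $a^j_\xi\in F_2$
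$(\xi\le\om_1)$ such that
\[
a^j_\xi(0)=j\ \text{ for all }\xi\le\om_1,\qquad
\seq{a^j_n\mid n<\om}\text{ converges to }b_j .
\]
For $z\in I$, fix a cofinal set $C_z\subseteq\dom(z)$ of order type
$\cf(\dom(z))$, and define $g_z\colon I\times2^\om\to2^\om$ by
\[
g_z(x,r)=
\begin{cases}
r&\text{if }x=z,\\
a^{j}_{\otp(C_z\cap\beta)}&\text{if }x\ne z,\text{ where }
\beta=\Delta(x,z),\ j=(x\cat r)(\beta).
\end{cases}
\]
Thus for $x\ne z$, the value records roughly where $x$ leaves $z$, and on which
side. The side $j$ is $x(\beta)$ unless $x\subsetneq z$, in which case it is
$r(0)$. In particular,
\begin{equation}\label{star}
\text{if $x\ne z$, then $g_z(x,r)\in F_2$ depends on $r$ only through $r(0)$.}
\tag{$*$}
\end{equation}
For $i<2$, let $X_i=I\times F_i$, with the coarsest topology in which every
$g_z\res X_i$ is continuous.

\begin{claim}
$X_i$ is a zero-dimensional $T_1$ space with points $G_\delta$.
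\end{claim}
\begin{proof}
By \eqref{star}, a point $(x,r)\in X_i$ is the only point at which $g_x$ takes
the value $r$. Hence it is $G_\delta$. It also follows that the maps $g_z$
separate points, so they embed $X_i$ in $(2^\om)^I$.
\end{proof}

\begin{claim}
$X_0\times X_1$ has a closed discrete subset of size $|I|$.
\end{claim}
\begin{proof}
The open sets
\[
U_z=\{(p,q)\in X_0\times X_1\mid g_z(p)\ne g_z(q)\}\qquad(z\in I)
\]
cover the product: if $p=(z,r)$, then $g_z(p)\in F_0$ and
$g_z(q)\in F_1\cup F_2$. Choose $r_0\in F_0$ and $r_1\in F_1$ with
$r_0(0)=r_1(0)$, and put $d_x=((x,r_0),(x,r_1))$. By \eqref{star},
$d_x\notin U_z$ for $x\ne z$. So $\{d_x\mid x\in I\}$ is closed and discrete.
\end{proof}

\section{Proving the Lindel\"of property}

Fix $i<2$. For $t\in2^{<\om_2}$, let $[t]=\{(x,r)\in X_i\mid t\subseteq x\}$.
If $[t]\neq\emptyset$, then all proper initial segments of $t$ are in $T$. For
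$x\in I$, $\alpha<\dom(x)$ and $W\subseteq2^\om$, let
\[
N(x,\alpha,W)=\{p\in[x\res\alpha]\setminus[x]\mid g_x(p)\in W\}.
\]
Note that a point $(y,s)\in X_i$ is in $[x\res\alpha]\setminus[x]$ exactly when
$\alpha\le\Delta(x,y)<\dom(x)$.

\begin{claim}\label{nbhd}
Every neighborhood of $(x,r)\in X_i$ contains $N(x,\alpha,W)$ for some
$\alpha<\dom(x)$ and some open $W\subseteq 2^\om$ with $r\in W$.
\end{claim}
\begin{proof}
The set $N(x,\alpha,W)$ shrinks as $\alpha$ grows and $W$ shrinks, so it is
enough to treat a subbasic neighborhood $X_i\cap g_z^{-1}(V)$. If $z=x$, take
$\alpha=0$ and $W=V$. Otherwise let $W=\{s\in2^\om\mid s(0)=r(0)\}$. We find
$\alpha$ such that $g_z(y,s)=g_z(x,r)$ for all $(y,s)\in N(x,\alpha,W)$.

Case 1: $x\not\subseteq z$. Let $\beta=\Delta(x,z)$ and
$\alpha=\beta+1<\dom(x)$. If $y\supseteq x\res\alpha$, then $y\ne z$,
$\Delta(y,z)=\beta$ and $y(\beta)=x(\beta)$. So the two values agree.

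Case 2: $x\subsetneq z$. Then $x\in T$, and hence $\cf(\dom(x))=\om_1$. The set
$C_z\cap\dom(x)$ is a proper initial segment of $C_z$, so it is countable and is
contained in some $\alpha<\dom(x)$. Let $(y,s)\in N(x,\alpha,W)$ and
$\beta=\Delta(x,y)$. Then $y\ne z$, $\Delta(y,z)=\beta$ and
$C_z\cap\beta=C_z\cap\dom(x)$. Moreover, $(y\cat s)(\beta)$ is the first digit
of $g_x(y,s)\in W$, so it equals $r(0)$. Again the two values agree.
\end{proof}

Let $\calU$ be an open cover of $X_i$. Call a subset of $X_i$ \emph{small} if
countably many members of $\calU$ cover it, and \emph{large} otherwise. By
\eqref{star}, each fiber $\{x\}\times F_i$ is a continuous image of the
Lindel\"of space $F_i$, and so is small.

\begin{claim}\label{tail}
If $x\in I$ and $\cf(\dom(x))=\om_1$, then $[x\res\alpha]\setminus[x]$ is small
for some $\alpha<\dom(x)$.
\end{claim}
\begin{proof}
Apply Claim \ref{nbhd} at every point of $\{x\}\times F_i$. As $F_i$ is
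Lindel\"of, we get small sets $N(x,\alpha_n,W_n)$, $n<\om$, such that
$W=\bigcup_nW_n$ is open and contains $F_i$. The closed set $2^\om\setminus W$
misses a Bernstein set, so it is countable. Hence there is $\eta<\om_1$ such
that $a^j_\xi\in W$ whenever $j<2$ and $\eta\le\xi<\om_1$. Choose
$\alpha<\dom(x)$ above all $\alpha_n$ with $\otp(C_x\cap\alpha)\ge\eta$. Then
$g_x$ maps $[x\res\alpha]\setminus[x]$ into $W$, and therefore
$[x\res\alpha]\setminus[x]\subseteq\bigcup_nN(x,\alpha_n,W_n)$.
\end{proof}

\begin{claim}\label{split}
If $[t]$ is large, then $[u\cat0]$ and $[u\cat1]$ are both large for some
$u\supseteq t$.
\end{claim}
\begin{proof}
Otherwise we can extend $t$ recursively to $h\in2^{\om_2}$ so that
$[(h\res\beta)\cat(1-h(\beta))]$ is small whenever $\dom(t)\le\beta<\om_2$.
By (1), $[h\res\gamma]$ is empty for some $\gamma<\om_2$. So there is a least
$\gamma<\om_2$ for which $A_\gamma=[t]\setminus[h\res\gamma]$ is large, and
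clearly $\gamma>\dom(t)$.

For $\beta\ge\dom(t)$, the set $A_{\beta+1}\setminus A_\beta$ consists of
$[(h\res\beta)\cat(1-h(\beta))]$ and at most one fiber, so it is small. Thus
$\gamma$ is a limit ordinal. Since $A_\gamma=\bigcup_{\beta<\gamma}A_\beta$, we
must have $\cf(\gamma)=\om_1$. For $\beta<\gamma$ the set $[h\res\beta]$ is
nonempty, because $[t]$ is large and $A_\beta$ is small. Hence $x=h\res\gamma$
belongs to $I$. With $\alpha<\gamma$ as in Claim \ref{tail}, the set
$A_\gamma\subseteq A_\alpha\cup([x\res\alpha]\setminus[x])$ is small, a
contradiction.
\end{proof}

\begin{claim}\label{last}
$X_i$ is small.
\end{claim}
\begin{proof}
Suppose that $X_i=[\emptyset]$ is large, and put $t_\emptyset=\emptyset$. Given
$s\in2^{<\om}$ with $[t_s]$ large, use Claim \ref{split} to find
$u_s\supseteq t_s$ such that $[u_s\cat0]$ and $[u_s\cat1]$ are large. Use it
again to find incomparable extensions $t_{s\cat0}$, $t_{s\cat1}$ of
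$u_s\cat(1-i)$ such that $[t_{s\cat0}]$ and $[t_{s\cat1}]$ are large.

The $t_s$ form a Cantor scheme in $T$. By (2), there is $f\in2^\om$ with
$x=\bigcup_nt_{f\res n}\notin T$. Then $x\in I$, the ordinals
$\beta_n=\dom(u_{f\res n})$ increase to $\dom(x)$, and $x(\beta_n)=1-i$. In
particular $C_x$ has order type $\om$, and the integers $k_n=|C_x\cap\beta_n|$
tend to infinity.

Claim \ref{nbhd}, applied at $(x,b_i)\in X_i$, gives a small set
$N(x,\alpha,W)$ with $W$ an open neighborhood of $b_i$. Every
$(y,r)\in[u_{f\res n}\cat i]$ satisfies $\Delta(x,y)=\beta_n$ and
$g_x(y,r)=a^i_{k_n}$. Since $a^i_{k_n}$ converges to $b_i$, there is $n$ with
$\beta_n\ge\alpha$ and $a^i_{k_n}\in W$. Then the large set
$[u_{f\res n}\cat i]$ is contained in $N(x,\alpha,W)$, a contradiction.
\end{proof}

Thus $X_0$ and $X_1$ are Lindel\"of. This completes the proofs of Proposition
\ref{prop} and Theorem \ref{main}.

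\begin{remark}
Proposition \ref{prop} needs neither CH nor a bound on the levels of $T$. In
Theorem \ref{main}, CH serves only to give $\om_2>2^\om$. For instance, a Kurepa
tree with $\kappa$ cofinal branches yields $e(X_0\times X_1)\ge\kappa$, whatever
the value of $2^\om$.
\end{remark}

\end{document}
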